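\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\Gamma}
\newcommand{\RS}{\Sigma}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\alg}[1]{\mathfrak{#1}}
\newcommand{\orb}[2]{\mathcal{O}_{#1}(#2)}
\newcommand{\mult}[1]{\mathcal{M}_{#1}(\HH)}
\newcommand{\moduli}{\mathcal{M}^{\sigma}_{\RS}(\HH)}
\newcommand{\flats}{\mathcal{A}^{\sigma}_{\RS}(\HH)}
\newcommand{\pair}[1]{\langle #1\rangle}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ad}{ad}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Liouville's theorem and multiplicity spaces]
{Liouville's theorem and the Alekseev--Malkin isomorphism of
multiplicity spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


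\begin{abstract}
Let $K$ be the compact form of a simple complex Lie group $G$.
Alekseev and Malkin found explicit isomorphisms between three
symplectic spaces:

1. the reduction of a product of coadjoint orbits of $K$;

2. the Poisson-Lie reduction of a product of dressing orbits;

3. the hyperbolic moduli space of flat connections.

We give a short proof of their theorem. Before any reduction,
Liouville's theorem shows that the monodromy of Fuchsian connections
is a diffeomorphism between the two products of orbits. Two
applications of Stokes' theorem then identify the symplectic forms.
The proof covers every $G$, every Poisson-Lie structure with
parameters $(t,u)$, $t\neq0$, and any number of orbits.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the theorem of Alekseev and Malkin \cite{AM} that
the symplectic multiplicity space of a compact simple Lie group is
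isomorphic to its Poisson-Lie analogue and to the hyperbolic moduli
space of flat connections. Unlike Jeffrey's theorem \cite{Jeffrey} on
unitary connections, it holds for orbits of any size.

The isomorphisms of \cite{AM} are a map $\xi$ into the moduli space
and a map $\chi$ out of it. The Poisson property of $\xi$ is proved
there by evaluating a singular double integral, and that of $\chi$ by
the Fock--Rosly theorem \cite{FR}. To invert $\xi$, small orbits are
treated by the linearization theorem of \cite{A} and a normal form
for the moment map, and large ones by continuity of the degree of a
covering. The shortest later comparison of the two multiplicity
spaces that we know is due to Alekseev, Meinrenken and Woodward
\cite{AMW}, for the standard Poisson-Lie structure (see \cite{KMT}
for $SU(2)$). It combines the linearization theorem with an
equivariant Moser isotopy. It applies to general compact Hamiltonian
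spaces, but it does not treat the moduli space or the maps $\xi$ and
$\chi$.

Our proof rests on the observation that $\chi\circ\xi$ is easier to
invert \emph{before} the reduction. Consider the connection
\begin{equation}\label{AX}
A_X=\frac{t}{\pi}\sum_{j=1}^n\frac{X_j}{z-z_j}\,dz
\end{equation}
with real poles, with $X_j$ in the given coadjoint orbits, and with
no condition on $\sum X_j$. Its fundamental solution is bounded in
the upper half-plane. It sends the real axis to the vertices of a
polygon in $G/K$, which closes exactly when $\sum X_j=0$. By
Liouville's theorem the map from $X$ to the polygon is an injective
immersion. Its source and target are compact connected manifolds of
the same dimension, so it is a diffeomorphism. The symplectic forms
are then compared by Stokes' theorem. We need no linearization
theorem, no deformation argument and no $r$-matrices. From Poisson
geometry we take only the standard descriptions of the three
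symplectic spaces.

Several of the ideas are borrowed. The maps $\xi$ and $\chi$ are
those of \cite{AM}, where the use of \eqref{AX} is credited to
Hitchin \cite{H1}. The Liouville argument is classical in the
Riemann--Hilbert problem. The closest precedent for
Theorem~\ref{diffeo} is due to Boalch \cite[Section 5]{Boalch}. For
connections with a double pole and a skew-Hermitian residue he proves
that the monodromy map is an injective local diffeomorphism, and
obtains surjectivity from topology. Polygons as a model for products
of dressing orbits appear in \cite{KMT}. The symplectic property of
Fuchsian monodromy is proved also in \cite{H2,KS} (see \cite{BK} for
the history), and our residue calculation is in the spirit of
\cite{H2}. Finally, Poisson-Lie forms are obtained by cutting the
surface in \cite{AM95}, and from Lagrangian boundary conditions in
\cite{Severa}; Lemma~\ref{chisymp} is a calculation of this kind.
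What we add is the passage to unreduced products, and the resulting
elementary proof of the whole theorem.

Sections \ref{mults} and \ref{flat} fix the definitions and attach a
polygon to a flat connection. Section \ref{iso} compares the three
spaces and ends with the main theorem.

\section{Multiplicity spaces}\label{mults}

\subsection{Multiplicity spaces of coadjoint orbits}

Let $G$ be a connected, simply connected, simple complex Lie group
with compact form $K$. Their Lie algebras are $\alg g$ and $\alg k$,
and $\alg h\subset\alg k$ is a Cartan subalgebra. We realize $G$ as a
closed complex subgroup of $GL(N,\C)$ with $K=G\cap U(N)$, and write
$\dagger$ for Hermitian conjugation. Let $\pair{\,,}$ be the negative
of the Killing form. It is complex bilinear on $\alg g$ and positive
on $\alg k$, and it identifies $\alg k^*$ with $\alg k$.

The symbols $\delta$ and $\delta'$ always denote derivatives along
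two smooth one-parameter families through the same point. The orbit
$\orb0H\subset\alg k$ of $H\in\alg h$ carries the Kirillov--Kostant
form
\begin{equation}\label{om0}
\omega_0(\delta X,\delta'X)=\pair{\kappa,\delta'X}
\quad\text{if}\quad \delta X=[\kappa,X],\ \ \kappa\in\alg k .
\end{equation}
Fix $\HH=(H_1,\dots,H_n)\in\alg h^n$. Put
$\orb0\HH=\prod_j\orb0{H_j}$ and $\mu(X)=\sum_jX_j$. In \cite{AM} one
has $n=3$ and the $H_j$ are regular.

\begin{definition}
The multiplicity space is $\mult0=\mu^{-1}(0)/K$, with the symplectic
form induced by the sum of the forms \eqref{om0}.
\end{definition}

As in \cite{AM}, we assume that the points of $\mu^{-1}(0)$ have
finite stabilizers. Then $\mu^{-1}(0)$ is smooth, and $\mult0$ is a
manifold, possibly with orbifold points.

\subsection{Multiplicity spaces of dressing orbits}

Fix a real number $t\ne0$ and an antisymmetric linear map
$u:\alg h\to\alg h$. Let $N_+\subset G$ be the unipotent subgroup
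generated by the positive roots. The Poisson-Lie structure on $K$
with parameters $(t,u)$ is given by the following dual group and
invariant real pairing on $\alg g$ (see \cite{A}):
\[
K^*=N_+\cdot\{\exp(ia-u(a)):a\in\alg h\},\qquad
\pair{Y,Z}_t=\frac1t\im\pair{Y,Z}.
\]
We use two properties of these data. First, $\alg k$ and the Lie
algebra of $K^*$ are isotropic for $\pair{\,,}_t$, the latter because
$u$ is antisymmetric. Second, multiplication $K^*\times K\to G$ is a
diffeomorphism, by the Iwasawa decomposition.

Thus $K^*\cong G/K$, and the left action of $K$ on $G/K$ is the
dressing action. Its orbits are
\[
\orb tH=K^*\cap Ke^{itH}K .
\]
By the polar decomposition, $X\mapsto e^{itX}K$ is a diffeomorphism
from $\orb0H$ to $\orb tH$. The dressing orbits are the symplectic
leaves of $K^*$, and the inclusion into $K^*$ is the moment map of
the dressing action \cite{LW,Lu}. Written out, this says that the
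symplectic form at $b\in\orb tH$ is
\begin{equation}\label{omt}
\omega_t(\delta b,\delta'b)=\pair{\kappa,\delta'b\,b^{-1}}_t
\quad\text{if}\quad
\delta b=\kappa b-b\lambda,\ \ \kappa,\lambda\in\alg k .
\end{equation}

Put $\orb t\HH=\prod_j\orb t{H_j}$ and $\mm(b)=b_1\cdots b_n$. We
view $b\in\orb t\HH$ as a polygon in $G/K$ with vertices $B_jK$,
where
\[
B_0=1,\qquad B_j=b_1\cdots b_j .
\]
The polygon is closed when $\mm(b)=1$. The diagonal dressing action
of $k\in K$ moves each vertex $B_jK$ to $kB_jK$.

\begin{definition}
The Poisson-Lie multiplicity space is $\mult t=\mm^{-1}(1)/K$, with
the symplectic form induced by the sum of the forms \eqref{omt}.
\end{definition}

\section{Flat connections on the sphere with holes}\label{flat}

\subsection{The hyperbolic moduli space}

Choose real points $z_0>z_1>\dots>z_n$. Let $\RS$ be the Riemann
sphere with the open discs of a small radius $\varepsilon$ about
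$z_1,\dots,z_n$ removed. The point $z_0$ lies in its interior and
serves as a base point. The circles $\G_j=\{|z-z_j|=\varepsilon\}$
are oriented counterclockwise, so $\partial\RS=-\sum_j\G_j$. Put
$\tau(z)=\overline z$.

A connection is a smooth $\alg g$-valued $1$-form $A$. Its holonomy
along a path from $p$ to $q$ is $\Phi(p)^{-1}\Phi(q)$, where
$\Phi^{-1}d\Phi=A$ along the path. A gauge transformation
$g:\RS\to G$ acts by $A\mapsto gAg^{-1}-dg\,g^{-1}$. We call $A$ and
$g$ \emph{real} if
\[
\tau^*A=-A^\dagger,\qquad g\circ\tau=(g^\dagger)^{-1}.
\]
Along the real axis they then take values in $\alg k$ and $K$.

\begin{definition}
Let $\flats$ be the set of real flat connections whose holonomy
around each $\G_j$ is conjugate in $G$ to $e^{2itH_j}$. Its quotient
$\moduli$ by the real gauge transformations is the hyperbolic moduli
space.
\end{definition}

It has the quotient smooth structure: a function on it is smooth if
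it is smooth along every smooth finite-dimensional family of
connections.

\begin{remark}
In \cite{AM} the holes surround $1,-1,\infty$. The real M\"obius map
$z\mapsto1/(2-z)$ takes these points to $1,\frac13,0$ and preserves
residues. The size of the holes does not affect the moduli space.
\end{remark}

\subsection{The Atiyah--Bott form}

For a family in $\flats$, flatness gives $d_A\delta A=0$, where
$d_A=d+[A,\cdot\,]$. Moreover,
\begin{equation}\label{zeta}
\delta A=d_A\zeta\quad\text{along }\partial\RS
\end{equation}
for some $\zeta:\RS\to\alg g$. Indeed, let $U^{-1}dU=A$ along $\G_j$,
so that $U(\theta+2\pi)=MU(\theta)$ in the angle $\theta$. The
conjugacy class of $M$ is fixed, hence $\delta M=[Y,M]$ with
$Y\in\alg g$. Then $\zeta=U^{-1}(\delta U-YU)$ is periodic and solves
\eqref{zeta}.

Extend $\zeta$ to $\RS$ with $\zeta(z_0)=0$, and average it with
$-\tau^*\zeta^\dagger$. The gauge transformations $e^{s\zeta}$, where
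$s$ is the parameter of the family, are then real. They change
$\delta A$ into $\delta A-d_A\zeta$, which restricts to zero on
$\partial\RS$.

On variations that restrict to zero on $\partial\RS$, the symplectic
form of $\moduli$ is given by the Atiyah--Bott integral \cite{AB}
\begin{equation}\label{AB}
\omega(\delta A,\delta'A)
=\frac{i}{2t}\int_\RS\pair{\delta A\wedge\delta'A}
=-\int_{\RS_+}\pair{\delta A\wedge\delta'A}_t .
\end{equation}
Here $\RS_+$ is the closed upper half of $\RS$. The two integrals
agree because $\tau$ reverses the orientation and conjugates the
first integrand. Formula \eqref{AB} remains valid when only
$\delta'A$ restricts to zero, since then
$\int_\RS\pair{d_A\zeta\wedge\delta'A}=0$ for all $\zeta$ by Stokes'
theorem.

\begin{remark}
The form \eqref{AB} corresponds to the bracket
$\int_\RS\pair{\frac{\delta f}{\delta A}\wedge
\frac{\delta f'}{\delta A}}$ of \cite{AM}. Constant factors are
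suppressed in \cite{AM}; we have restored them in \eqref{AX},
\eqref{omt} and \eqref{AB}.
\end{remark}

\subsection{The polygon of a flat connection}

Let $A$ be a real flat connection on $\RS\setminus\{\infty\}$. On the
simply connected set $\RS_+\setminus\{\infty\}$ it has a unique
$G$-valued solution
\[
\Phi^{-1}d\Phi=A,\qquad\Phi(z_0)=1 .
\]
In a family, $\Phi$ depends smoothly on the parameters, and
\begin{equation}\label{var}
d(\delta\Phi\,\Phi^{-1})=\Phi\,\delta A\,\Phi^{-1}.
\end{equation}

Put $p_j=z_j+\varepsilon$ and $q_j=z_j-\varepsilon$. From right to
left, the real axis meets $\RS$ in the intervals
\[
I_0=[p_1,\infty),\qquad I_j=[p_{j+1},q_j]\ \ (0<j<n),\qquad
I_n=(-\infty,q_n].
\]
Since $A$ is $\alg k$-valued along $I_j$, there is a unique
$B_j\in K^*$ such that
\begin{equation}\label{Bk}
\Phi(x)=B_j\,k(x),\quad k(x)\in K,\qquad\text{for all }x\in I_j .
\end{equation}
We have $B_0=1$. If $A$ is smooth at $\infty$, then $I_0$ and $I_n$
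join there and $B_n=1$. The \emph{polygon} of $A$ is
\[
b(A)=(b_1,\dots,b_n),\qquad b_j=B_{j-1}^{-1}B_j .
\]
A real gauge transformation $g$ replaces $\Phi$ by
$g(z_0)\Phi g^{-1}$. Hence it acts on $b(A)$ by the diagonal dressing
action of $g(z_0)\in K$.

\begin{lemma}\label{side}
Let $\G\subset\RS\setminus\{\infty\}$ be a counterclockwise circle
with real diameter $[q,p]$. If the holonomy around $\G$ is conjugate
in $G$ to $e^{2itY}$, $Y\in\alg k$, then
$\Phi(p)^{-1}\Phi(q)\in Ke^{itY}K$.
\end{lemma}

\begin{proof}
Put $h=\Phi(p)^{-1}\Phi(q)$. By reality, the holonomy from $p$ to $q$
along the lower semicircle is $(h^\dagger)^{-1}$. So the holonomy
around $\G$ is $hh^\dagger=c\,e^{2itY}c^{-1}$ with $c\in G$. Write
$c=kP$ with $k\in K$ and $P$ positive. Since $hh^\dagger$ is
Hermitian, $e^{2itY}$ commutes with $c^\dagger c=P^2$, and hence with
$P$. Thus $hh^\dagger=ke^{2itY}k^{-1}$, which means that
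$e^{-itY}k^{-1}h\in K$.
\end{proof}

\begin{lemma}\label{chiinj}
The assignment $A\mapsto b(A)$ induces a smooth injective map
$\chi:\moduli\to\mult t$.
\end{lemma}

\begin{proof}
Lemma \ref{side} for $\G_j$ gives $b_j\in\orb t{H_j}$, and $B_n=1$.
So $\chi$ is well defined and smooth. Suppose that $A$ and
$\widetilde A$ have the same image. After a constant gauge
transformation they have the same polygon. Then
$g=\widetilde\Phi^{-1}\Phi$ is $K$-valued on the real axis, so the
rule $g\circ\tau=(g^\dagger)^{-1}$ extends it continuously to $\RS$.
The equation $dg=gA-\widetilde Ag$ holds on $\RS_+$, and by reality
on $\tau(\RS_+)$. It shows that $g$ is $C^1$, and then smooth, across
the real axis. Thus $g$ is a real gauge transformation taking $A$ to
$\widetilde A$.
\end{proof}

\section{Equivalence of the three spaces}\label{iso}

\subsection{The diffeomorphism between the products of orbits}

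We need the classical Frobenius normal form at a simple pole. In our
case its proof takes a few lines.

\begin{lemma}\label{frob}
Let $A=(R/w+\sum_{l\ge0}a_lw^l)\,dw$ converge in a disc about $0$,
with $R\in\alg k$ and $a_l\in\alg g$. Every $G$-valued solution of
$\Phi^{-1}d\Phi=A$ has the form
\[
\Phi=c\,w^RF(w),
\]
where $c\in G$, and $F$ is a holomorphic map from the disc to $G$
with $F(0)=1$. In particular, the holonomy around $0$ is conjugate in
$G$ to $e^{2\pi iR}$, and $\Phi^{\pm1}$ stay bounded as $w\to0$ with
$0\le\arg w\le\pi$.
\end{lemma}

\begin{proof}
On $N\times N$ matrices with the Hilbert--Schmidt norm, $\ad R$ is
skew-Hermitian. For every integer $m\ne0$ the operator $m+\ad R$
therefore has an inverse of norm at most $1/|m|$. For
$F=\sum F_mw^m$ with $F_0=1$, the equation $d(w^RF)=w^RFA$ reads
\[
(m+\ad R)F_m=\sum_{l<m}F_l\,a_{m-1-l}.
\]
Its solution is majorized by the solution of the scalar equation
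$df/dw=f\sum\|a_l\|w^l$, $f(0)=\|F_0\|$, so it converges in the disc.
Hence $\Phi=c\,w^RF$ for a constant matrix $c$. For $w>0$ we have
$w^R\in K$, so $c=\lim_{w\to0+}\Phi\,w^{-R}\in G$, and $F$ is
$G$-valued. Boundedness follows from $w^R=|w|^Re^{iR\arg w}$.
\end{proof}

For every $X\in\orb0\HH$ the connection $A_X$ of \eqref{AX} is real
and flat on $\C\setminus\{z_1,\dots,z_n\}$. Lemma \ref{frob} applies
at $z_j$, with $w=z-z_j$ and $R=\frac t\pi X_j$. It also applies at
$\infty$, with $w=-1/z$ and $R=-\frac t\pi\mu(X)$. So the holonomies
around $\G_j$ and around a large counterclockwise circle are
conjugate to $e^{2itX_j}$ and $e^{2it\mu(X)}$. By Lemma \ref{side},
the polygon $b(A_X)$ satisfies
\begin{equation}\label{lengths}
b_j\in\orb t{H_j},\qquad b_1\cdots b_n\in Ke^{it\mu(X)}K .
\end{equation}

\begin{theorem}\label{diffeo}
The map $\nu:\orb0\HH\to\orb t\HH$, $\nu(X)=b(A_X)$, is a
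$K$-equivariant diffeomorphism. It takes $\mu^{-1}(0)$ onto
$\mm^{-1}(1)$.
\end{theorem}

\begin{proof}
The map is smooth. It is equivariant because $K$ acts on $A_X$ by
constant gauge transformations. The solution $\Phi$ of $A_X$
continues holomorphically to
$\{\im z\ge0\}\setminus\{z_1,\dots,z_n\}$, and \eqref{Bk} holds on
the whole intervals cut out by the poles. By Lemma \ref{frob},
$\Phi$ and $\Phi^{-1}$ are bounded on this set.

\emph{The map $\nu$ is injective.} If $\nu(X)=\nu(\widetilde X)$,
then $g=\widetilde\Phi^{-1}\Phi$ is $K$-valued on the real axis, and
$g^{\pm1}$ are bounded. The Schwarz reflection
$g\circ\tau=(g^\dagger)^{-1}$ extends $g$ to a bounded holomorphic
function on $\C\setminus\{z_1,\dots,z_n\}$. Its singularities are
removable, and Liouville's theorem gives $g=g(z_0)=1$. Hence
$A_X=A_{\widetilde X}$ and $X=\widetilde X$.

\emph{Its differential is injective.} If $\delta B_j=0$ for all $j$,
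then $\eta=\Phi^{-1}\delta\Phi$ is $\alg k$-valued on the real axis
by \eqref{Bk}. The reflection $\eta\circ\tau=-\eta^\dagger$ extends
it holomorphically to $\C\setminus\{z_1,\dots,z_n\}$. The poles of
$\delta A_X$ are simple and $\Phi^{\pm1}$ are bounded. So by
\eqref{var}, $\eta$ grows at most logarithmically at
$z_1,\dots,z_n,\infty$. These singularities are again removable, and
$\eta=\eta(z_0)=0$. Hence $\delta A_X=0$ and $\delta X=0$.

Both products of orbits are compact connected manifolds of the same
dimension. The image of $\nu$ is therefore open and closed, and $\nu$
is a diffeomorphism. By \eqref{lengths}, $\mm(\nu(X))=1$ if and only
if the positive matrix $e^{it\mu(X)}$ lies in $K$, that is, if and
only if $\mu(X)=0$.
\end{proof}

\subsection{The symplectic map into the moduli space}

If $\mu(X)=0$, then $A_X$ has no pole at $\infty$ and belongs to
$\flats$. Thus $X\mapsto A_X$ induces a smooth map
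$\xi:\mult0\to\moduli$.

\begin{lemma}\label{xisymp}
For variations of $X$ in $\mu^{-1}(0)$ and $A=A_X$,
\[
\omega(\delta A,\delta'A)=\sum_j\omega_0(\delta X_j,\delta'X_j).
\]
\end{lemma}

\begin{proof}
Choose $\zeta$ as in \eqref{zeta} for the variation $\delta'A$. Both
variations are multiples of $dz$, so
$\pair{\delta A\wedge\delta'A}=0$. By \eqref{AB} and Stokes' theorem,
\begin{equation}\label{circles}
\omega(\delta A,\delta'A)
=\frac i{2t}\int_\RS\pair{\delta A\wedge(\delta'A-d_A\zeta)}
=\frac1{2it}\sum_j\oint_{\G_j}\pair{\delta A,\zeta}.
\end{equation}
Take $w$, $R$ and $F$ from Lemma \ref{frob} at $z_j$, and expand
$F\zeta F^{-1}=\sum_{m\in\mathbb Z}\zeta_mw^m$ in a Fourier series on
$\G_j$. Conjugation by $F$ turns the equation $d_A\zeta=\delta'A$
into
\[
\sum_m(m+\ad R)\zeta_m\,w^{m-1}dw=F\,\delta'A\,F^{-1}.
\]
Inside $\G_j$ the right side has only a simple pole at $w=0$, with
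residue $\frac t\pi\delta'X_j$. Therefore $\zeta_m=0$ for $m<0$, and
$[X_j,\zeta_0]=\delta'X_j$. Write $\delta X_j=[\kappa,X_j]$ with
$\kappa\in\alg k$. By the residue theorem, the $j$-th term of
\eqref{circles} equals
\[
\pair{\delta X_j,\zeta_0}=\pair{\kappa,[X_j,\zeta_0]}
=\pair{\kappa,\delta'X_j}=\omega_0(\delta X_j,\delta'X_j).\qedhere
\]
\end{proof}

\subsection{The symplectic map out of the moduli space}

\begin{lemma}\label{chisymp}
For variations of $A$ in $\flats$ and $b=b(A)$,
\[
\omega(\delta A,\delta'A)=\sum_j\omega_t(\delta b_j,\delta'b_j).
\]
\end{lemma}

\begin{proof}
The gauge transformations $e^{s\zeta}$ with $\zeta(z_0)=0$ do not
change the polygon. So we may assume that $\delta'A$ restricts to
zero on $\partial\RS$. In the notation of \eqref{Bk} put
\[
\psi=\delta\Phi\,\Phi^{-1},\qquad
\beta_j=B_j^{-1}\delta B_j,\qquad
\kappa=\delta k\,k^{-1},
\]
and define $\psi'$, $\kappa'$ in the same way from $\delta'$. By
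\eqref{AB}, \eqref{var} and Stokes' theorem,
\[
\omega(\delta A,\delta'A)=-\int_{\RS_+}\pair{d\psi\wedge d\psi'}_t
=-\int_{\partial\RS_+}\pair{\psi,d\psi'}_t .
\]
On the semicircles $d\psi'=0$. On $I_j$ we have
$\psi=B_j(\beta_j+\kappa)B_j^{-1}$ and
$d\psi'=B_j\,d\kappa'B_j^{-1}$. Since $\alg k$ is isotropic, the
integrand there is $\pair{\beta_j,d\kappa'}_t$. The intervals run
from left to right and $\beta_0=\beta_n=0$, so
\begin{equation}\label{ends}
\omega(\delta A,\delta'A)=\sum_{j=1}^n
\Bigl(\pair{\beta_{j-1},\kappa'(p_j)}_t
-\pair{\beta_j,\kappa'(q_j)}_t\Bigr).
\end{equation}

The holonomy along the upper half of $\G_j$ is
$k(p_j)^{-1}b_jk(q_j)$, and $\delta'$ annihilates it. From this and
from $B_j=B_{j-1}b_j$ we get
\begin{equation}\label{two}
\delta'b_j=\kappa'(p_j)\,b_j-b_j\,\kappa'(q_j),\qquad
b_j\beta_jb_j^{-1}=\beta_{j-1}+\delta b_j\,b_j^{-1}.
\end{equation}
Conjugating both arguments by $b_j$ now gives
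\[
\pair{\beta_j,\kappa'(q_j)}_t
=\pair{\beta_{j-1}+\delta b_j\,b_j^{-1},\
\kappa'(p_j)-\delta'b_j\,b_j^{-1}}_t .
\]
The term $\delta'b_j\,b_j^{-1}$ drops out, because the Lie algebra of
$K^*$ is isotropic. So the $j$-th term of \eqref{ends} is
$-\pair{\kappa'(p_j),\delta b_j\,b_j^{-1}}_t$. By \eqref{omt} and the
first equation in \eqref{two}, this is
$-\omega_t(\delta'b_j,\delta b_j)=\omega_t(\delta b_j,\delta'b_j)$.
\end{proof}

\subsection{The main theorem}

For $n=3$ and regular $H_j$, the following is the main theorem of
\cite{AM}.

\begin{theorem}
For every $t\ne0$ and every $u$, the maps
\[
\mult0\xrightarrow{\ \xi\ }\moduli\xrightarrow{\ \chi\ }\mult t
\]
are symplectic isomorphisms.
\end{theorem}

\begin{proof}
The composition $\chi\circ\xi$ is induced by $\nu$, so it is a
diffeomorphism by Theorem \ref{diffeo}. By Lemma \ref{chiinj}, $\chi$
is injective. Hence $\xi$ and $\chi$ are both bijective, with smooth
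inverses $(\chi\circ\xi)^{-1}\circ\chi$ and
$\xi\circ(\chi\circ\xi)^{-1}$. They preserve the symplectic forms by
Lemmas \ref{xisymp} and \ref{chisymp}.
\end{proof}

\begin{remark}
The assumption on stabilizers serves only to make the quotients
smooth; Theorem \ref{diffeo} and the lemmas do not use it. Without
it, $\xi$ and $\chi$ are still bijections that match the three forms
along smooth families. Theorem \ref{diffeo} also shows that $\mult0$
and $\mult t$ are nonempty for the same $\HH$. For $K=SU(N)$ this is
Thompson's conjecture on singular values of products, first proved by
Klyachko \cite{Klyachko}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{A} A.Yu. Alekseev: On Poisson actions of compact Lie groups
on symplectic manifolds. J. Diff. Geom. \textbf{45} (1997) 241;
\mbox{dg-ga/9602001}

\bibitem{AM95} A.Yu. Alekseev, A.Z. Malkin: Symplectic structure of
the moduli space of flat connections on a Riemann surface. Commun.
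Math. Phys. \textbf{169} (1995) 99

\bibitem{AM} A.Yu. Alekseev, A.Z. Malkin: The hyperbolic moduli space
of flat connections and the isomorphism of symplectic multiplicity
spaces. arXiv preprint, March 1996

\bibitem{AMW} A. Alekseev, E. Meinrenken, C. Woodward: Linearization
of Poisson actions and singular values of matrix products. Ann. Inst.
Fourier \textbf{51} (2001) 1691; \mbox{math/0012112}

\bibitem{AB} M.F. Atiyah, R. Bott: The Yang--Mills equations over
Riemann surfaces. Phil. Trans. R. Soc. Lond. A \textbf{308} (1983)
523

\bibitem{BK} M. Bertola, D. Korotkin: Tau-functions and monodromy
symplectomorphisms. Commun. Math. Phys. \textbf{388} (2021) 245;
arXiv:1910.03370

\bibitem{Boalch} P.P. Boalch: Stokes matrices, Poisson Lie groups and
Frobenius manifolds. Invent. Math. \textbf{146} (2001) 479;
\mbox{math/0011062}

\bibitem{FR} V.V. Fock, A.A. Rosly: Poisson structure on moduli of
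flat connections on Riemann surfaces and the $r$-matrix. Amer. Math.
Soc. Transl. Ser. 2 \textbf{191} (1999) 67

\bibitem{H1} N.J. Hitchin: Twistor spaces, Einstein metrics and
isomonodromic deformations. J. Diff. Geom. \textbf{42} (1995) 30

\bibitem{H2} N.J. Hitchin: Frobenius manifolds. In: Gauge theory and
symplectic geometry. Kluwer 1997, 69

\bibitem{Jeffrey} L.C. Jeffrey: Extended moduli spaces of flat
connections on Riemann surfaces. Math. Ann. \textbf{298} (1994) 667

\bibitem{KMT} M. Kapovich, J.J. Millson, T. Treloar: The symplectic
geometry of polygons in hyperbolic 3-space. Asian J. Math. \textbf{4}
(2000) 123; \mbox{math/9907143}

\bibitem{Klyachko} A.A. Klyachko: Random walks on symmetric spaces
and inequalities for matrix spectra. Linear Algebra Appl.
\textbf{319} (2000) 37

\bibitem{KS} D. Korotkin, H. Samtleben: Quantization of coset space
$\sigma$-models coupled to two-dimensional gravity. Commun. Math.
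Phys. \textbf{190} (1997) 411

\bibitem{Lu} J.-H. Lu: Momentum mappings and reduction of Poisson
actions. In: Symplectic geometry, groupoids, and integrable systems.
Springer 1991, 209

\bibitem{LW} J.-H. Lu, A. Weinstein: Poisson Lie groups, dressing
transformations, and Bruhat decompositions. J. Diff. Geom.
\textbf{31} (1990) 501

\bibitem{Severa} P. \v{S}evera: Moduli spaces of flat connections and
Morita equivalence of quantum tori. arXiv:1106.1366

\end{thebibliography}
\end{document}
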